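\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vf}{\mathfrak{X}}
\newcommand{\cent}{\mathfrak{C}}
\newcommand{\zero}{\operatorname{Zero}}
\newcommand{\inte}{\operatorname{int}}

\begin{document}

\title[The centralizer of generic vector fields]{On the centralizer of generic vector fields: a short proof of quasi-triviality}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Leguil, Obata and Santiago proved that a $C^1$-generic vector field $X$ on a closed manifold has quasi-trivial centralizer: each $C^1$ vector field commuting with $X$ is the product of $X$ by a $C^1$ first integral. We give an elementary proof of this theorem. Collinearity comes from one explicit perturbation in a single flow box, and hyperbolic zeros of all indices are treated together by a maximum principle.

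The same perturbation shows that, for every finite $r$, the $C^r$-centralizer of a $C^r$-generic vector field is quasi-trivial. It is trivial when the manifold is connected and has dimension at most $r$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A typical dynamical system is expected to have no symmetries other than those supplied by its own evolution. The centralizer turns this expectation into a precise problem. We begin by recalling what is known about it.

\subsection*{Centralizers of diffeomorphisms}

Smale \cite{Smale} asked whether a $C^r$-generic diffeomorphism of a compact manifold commutes only with its iterates. On the circle this holds by the work of Kopell \cite{Kopell} for $r\geq 2$ and of Togawa \cite{Togawa} for $r=1$. Bonatti, Crovisier and Wilkinson \cite{BCW} settled the case $r=1$ in every dimension. A central point of their proof is that a symmetry forces the Jacobians along two orbits to remain comparable, and that this can be prevented by perturbing along long orbit segments.

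\subsection*{Centralizers of flows}

Let $M$ be a closed manifold and let $\vf^r(M)$ be the space of $C^r$ vector fields on $M$. The \emph{$C^r$-centralizer} of $X\in\vf^r(M)$ is
\[
\cent^r(X):=\{Y\in\vf^r(M): [X,Y]=0\}.
\]
A \emph{first integral} of $X$ is a $C^1$ function $f\colon M\to\R$ with $X\cdot f\equiv0$. Following \cite{LOS}, the centralizer is called
\begin{itemize}
\item \emph{collinear} if $X(x)\wedge Y(x)=0$ for all $Y\in\cent^r(X)$ and $x\in M$;
\item \emph{quasi-trivial} if each $Y\in\cent^r(X)$ equals $fX$ for some first integral $f$;
\item \emph{trivial} if it is equal to $\R X$.
\end{itemize}
Here $f$ must be $C^1$ on all of $M$, including the zeros of $X$. This is the stronger of the two versions of quasi-triviality in \cite{LOS} (Definition 3.1 there).

Small centralizers were first found for flows with hyperbolic or expansive behaviour, by Kato--Morimoto \cite{KM}, Oka \cite{Oka}, Sad \cite{Sad} and Bonomo--Rocha--Varandas \cite{BRV}. Bonomo--Varandas \cite{BV} treated $C^1$-generic volume preserving flows, and Obata \cite{Obata} studied the diffeomorphisms that commute with a generic flow. The general $C^1$-generic result for commuting vector fields is due to Leguil, Obata and Santiago \cite{LOS}.

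\subsection*{Quasi-trivial centralizers}

Our purpose is to give short proofs of the next two statements, which are Theorems A and B of \cite{LOS}. The second is the main one.

\begin{maintheorem}\label{thm.A}
Let $X\in\vf^1(M)$ have only hyperbolic zeros. If $\cent^1(X)$ is collinear, then it is quasi-trivial.
\end{maintheorem}

\begin{maintheorem}\label{thm.B}
For every $X$ in a residual subset of $\vf^1(M)$, the centralizer $\cent^1(X)$ is quasi-trivial. More precisely,
\[
\cent^1(X)=\{fX: f\in C^1(M,\R),\ X\cdot f\equiv 0\}.
\]
\end{maintheorem}

The only earlier proof of Theorem \ref{thm.B} that we know is the one in \cite{LOS}, where collinearity is obtained globally. On the chain recurrent set it follows from the generic density of periodic orbits, which rests on the closing and connecting lemmas. Off that set it follows from the genericity of \emph{unbounded normal distortion}. To prove this genericity, the cocycle perturbations of \cite{BCW} are realized as Poincar\'e maps of nearby vector fields along long tubes of orbits.

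We show that generic collinearity is a local matter, unrelated to recurrence. As in \cite{Kopell,Togawa,BCW,LOS}, we compare the derivative of the flow along two orbits. The difference is that we do not wait for a large discrepancy to build up. We create a small but fixed discrepancy, in bounded time, between two orbits that are arbitrarily close to each other. This is already incompatible with a Lipschitz bound on a transverse commuting field, and Baire's theorem does the rest. Sorting symmetries by their Lipschitz constant in a Baire argument is a device also used in \cite[\S 2.5]{BCW}.

For Theorem \ref{thm.A}, the proof in \cite{LOS} applies the $\lambda$-lemma at saddles and a separate argument at sinks and sources. We use one argument for all hyperbolic zeros.

\subsection*{Trivial centralizers}

After Theorem \ref{thm.B}, generic triviality in $\vf^1(M)$ amounts to the generic absence of non-constant $C^1$ first integrals. This is Thom's conjecture, discussed in \cite{LOS}, and we do not address it. The case of countably many chain recurrent classes, included in \cite[Theorem 5.1]{LOS}, is recovered in Corollary \ref{cor.countable}.

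Since no closing lemma is involved, our method also works in higher regularity.

\begin{maintheorem}\label{thm.C}
Let $r\geq1$ be an integer. For every $X$ in a residual subset of $\vf^r(M)$, the centralizer $\cent^r(X)$ is quasi-trivial. If $M$ is connected and $r\geq\dim M$, then $\cent^r(X)$ is trivial for every $X$ in a residual subset of $\vf^r(M)$.
\end{maintheorem}

To our knowledge this is new for $r\geq2$. It bears on the genericity part of \cite[Question 2]{LOS}. The commuting field must be as regular as $X$: nothing is claimed about less regular symmetries, nor about $r=\infty$.

\subsection{General notions on vector fields}\label{ss.notions}

Throughout, $M$ is a smooth compact Riemannian manifold without boundary, of dimension $d$. We fix norms $\|\cdot\|_{C^r}$ that define the $C^r$ topologies and dominate the supremum norm. In a chart, $[X,Y]=DY\cdot X-DX\cdot Y$. Hence there are constants $C_r$ with
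\begin{equation}\label{eq.bracket}
\|[X,Y]\|_{C^{r-1}}\leq C_r\|X\|_{C^r}\|Y\|_{C^r}.
\end{equation}
The flow of $X$ is denoted by $X_t$, its set of zeros by $\zero(X)$, and we put $M_X:=M\setminus\zero(X)$. A function is \emph{$X$-invariant} if it is constant along orbits. A zero $\sigma$ is \emph{hyperbolic} if $DX(\sigma)$ has no eigenvalue on the imaginary axis. Such a zero is isolated.

Apart from Baire's theorem, the proof of Theorem \ref{thm.B} uses only the following textbook facts, valid for $1\leq r<\infty$ (see \cite[Chapters 1 and 2]{PdM}):
\begin{enumerate}
\item[(F1)] the $C^\infty$ vector fields are dense in the Banach space $\vf^r(M)$;
\item[(F2)] near a point where it does not vanish, a $C^\infty$ vector field is the first coordinate field of some $C^\infty$ chart (a \emph{flow box});
\item[(F3)] the vector fields whose zeros are all hyperbolic form an open and dense subset of $\vf^r(M)$.
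\end{enumerate}

\medskip
\noindent{\bf Organization of the paper:} Section \ref{sec.collinear} proves generic collinearity. Section \ref{sec.quasi} deals with the zeros and completes the proofs of Theorems \ref{thm.A} and \ref{thm.B}. Section \ref{sec.trivial} contains Corollary \ref{cor.countable} and the proof of Theorem \ref{thm.C}, and is not needed for the first two theorems.

\section{Collinearity}\label{sec.collinear}

The goal of this section is the following result. It is vacuous for $d=1$, so we assume $d\geq 2$.

\begin{theorem}\label{thm.collinear}
For every $X$ in a residual subset of $\vf^1(M)$, the centralizer $\cent^1(X)$ is collinear.
\end{theorem}

For $p\in M$ and $\delta>0$, let $\mathcal F(p,\delta)$ be the set of $X\in\vf^1(M)$ for which some $Y\in\cent^1(X)$ satisfies
\[
\|Y\|_{C^1}\leq1\quad\text{and}\quad\|X(p)\wedge Y(p)\|\geq\delta .
\]

\begin{proposition}\label{prop.nowhere}
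The set $\mathcal F(p,\delta)$ is nowhere dense in $\vf^1(M)$.
\end{proposition}

\noindent{\bf Idea of the proof.} We perturb a flow box so that transverse vectors grow at rate $\eps$ along one orbit and shrink at rate $\eps$ along another, at distance $\pi/n$ from the first. The $C^1$ size of the perturbation is of order $\eps$, whatever $n$ is. A commuting field is carried along by the flow, and takes almost the same values on the two orbits. Its transverse part must therefore be almost zero.

\begin{proof}
Suppose that the closure of $\mathcal F(p,\delta)$ contains a non-empty open set $\mathcal U$, and pick a $C^\infty$ vector field $X\in\mathcal U$. Every element of $\mathcal F(p,\delta)$ has norm at least $\delta$ at $p$, so $X(p)\neq0$. Take a flow box with coordinates $(t,u)\in\R\times\R^{d-1}$ in which $p=(0,0)$ and $X=\partial_t$. Fix a cube $Q=[-a,a]^d$ in the chart, and a smooth function $\chi$, compactly supported in the chart and equal to $1$ near $Q$. For $n\geq1$ define
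\begin{equation}\label{eq.Z}
Z^n:=\frac{\eps}{n}\,\chi\sum_{i=1}^{d-1}\sin(nu_i)\,\partial_{u_i}.
\end{equation}
We have $\|Z^n\|_{C^1}\leq C\eps$, with $C$ independent of $n$ and $\eps$. So we can fix $\eps>0$ such that $X+Z^n\in\mathcal U$ for all $n$. From now on the constants in $O(\cdot)$ do not depend on $n$ or on the point.

Since $\mathcal F(p,\delta)$ is dense in $\mathcal U$, there are vector fields $X^n,Y^n\in\vf^1(M)$ with
\[
\|X+Z^n-X^n\|_{C^1}\leq\frac1n,\quad [X^n,Y^n]=0,\quad\|Y^n\|_{C^1}\leq1,\quad\|X^n(p)\wedge Y^n(p)\|\geq\delta .
\]
By \eqref{eq.bracket},
\[
[X+Z^n,Y^n]=[X+Z^n-X^n,Y^n]=O(1/n).
\]
Fix $i\in\{1,\dots,d-1\}$ and let $y_n$ be the $u_i$-component of $Y^n$. The functions $y_n$ and their first derivatives are uniformly bounded on $Q$. On $Q$, the $u_i$-component of $[X+Z^n,Y^n]$ is
\[
\partial_ty_n+Z^n\cdot y_n-\eps\cos(nu_i)\,y_n,
\]
and $Z^n\cdot y_n=O(1/n)$ because $Z^n=O(1/n)$. Therefore
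\begin{equation}\label{eq.ode}
\partial_ty_n=\eps\cos(nu_i)\,y_n+O(1/n)\quad\text{on }Q.
\end{equation}

Let $n\geq\pi/a$ and put $v_n:=\frac{\pi}{n}e_i$, where $e_i$ is the $i$-th basis vector of $\R^{d-1}$. The cosine in \eqref{eq.ode} equals $1$ on the line $u=0$ and $-1$ on the line $u=v_n$. Solving \eqref{eq.ode} on these two lines gives
\[
y_n(a,0)=e^{\eps a}\,y_n(0,0)+O(1/n),\qquad y_n(a,v_n)=e^{-\eps a}\,y_n(0,v_n)+O(1/n).
\]
On the other hand, the bound on the derivatives gives $y_n(t,v_n)=y_n(t,0)+O(1/n)$ for $t=0$ and $t=a$. Subtracting, we find
\[
(e^{\eps a}-e^{-\eps a})\,y_n(0,0)=O(1/n).
\]
Thus, for each $i$, the $u_i$-component of the bounded sequence $Y^n(p)$ tends to $0$. As $X^n(p)\to\partial_t$, we get $X^n(p)\wedge Y^n(p)\to0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.collinear}]
Let $P$ be a countable dense subset of $M$. If $\cent^1(X)$ is not collinear, then some $Y\in\cent^1(X)$ satisfies $X\wedge Y\neq0$ on a non-empty open set, hence at a point $p\in P$. Rescaling $Y$, we see that $X\in\mathcal F(p,1/k)$ for some integer $k\geq1$. By Proposition \ref{prop.nowhere}, the union of these countably many sets is meagre.
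\end{proof}

\section{Quasi-triviality}\label{sec.quasi}

In this section we prove the following statement and deduce Theorems \ref{thm.A} and \ref{thm.B}.

\begin{proposition}\label{prop.extension}
Let $X\in\vf^1(M)$ have only hyperbolic zeros, and let $Y\in\cent^1(X)$ satisfy $X\wedge Y\equiv0$. Then $Y=fX$ for a first integral $f$ of $X$.
\end{proposition}

Fix such $X$ and $Y$. On $M_X$ we have $Y=fX$, where
\begin{equation}\label{eq.f}
f:=\frac{(X,Y)}{(X,X)}
\end{equation}
and $(\cdot,\cdot)$ is the Riemannian scalar product. The function $f$ is $C^1$ on $M_X$. It is $X$-invariant, because $0=[X,fX]=(X\cdot f)X$. We have to extend it across a zero $\sigma$ of $X$.

\subsection{Continuity at a hyperbolic zero}

\begin{lemma}\label{lem.C0}
We have $Y(\sigma)=0$, and $f(x)$ has a finite limit $c$ as $x\to\sigma$.
\end{lemma}

\begin{proof}
Work in a chart centred at $\sigma$, and put $A:=DX(0)$ and $B:=DY(0)$. The matrix $A$ is invertible and $0=[X,Y](0)=-AY(0)$, so $Y(0)=0$. For $v\in\R^d$, divide the identity $X(sv)\wedge Y(sv)=0$ by $s^2$ and let $s\to0$. This gives $Av\wedge Bv=0$. Hence every non-zero vector is an eigenvector of $A^{-1}B$, and so $B=cA$ for some $c\in\R$. Consequently,
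\[
|f(x)-c|=\frac{|Y(x)-cX(x)|}{|X(x)|}=\frac{o(|x|)}{|Ax|+o(|x|)}\longrightarrow0\quad\text{as }x\to0.\qedhere
\]
\end{proof}

\subsection{Differentiability at a hyperbolic zero}

For saddles, the next lemma is proved in \cite[Section 3]{LOS} by means of the $\lambda$-lemma. We use instead the two-sided expansion of a hyperbolic linear map, a property familiar from the theory of quasi-Anosov systems \cite{Mane}.

\begin{lemma}\label{lem.C1}
We have $\|Df(x)\|\to0$ as $x\to\sigma$.
\end{lemma}

\begin{proof}
The linear flow $L_t:=DX_t(\sigma)$ is hyperbolic. Write $v=v^s+v^u$ for the stable and unstable components of $v\in T_\sigma M$; one of them has norm at least $\|v\|/2$. There are $\kappa,\lambda>0$ such that, for all $T>0$,
\[
\|L_Tv\|\geq\kappa e^{\lambda T}\|v^u\|\quad\text{and}\quad\|L_{-T}v\|\geq\kappa e^{\lambda T}\|v^s\|.
\]
The dual flow $\xi\mapsto\xi\circ L_t^{-1}$ on covectors is hyperbolic too, and obeys similar estimates. So we may fix $T>0$ such that
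\[
\max_\pm\|DX_{\pm T}(x)\,v\|>2\quad\text{and}\quad\max_\pm\|\xi\circ DX_{\pm T}(x)^{-1}\|>2
\]
for $x=\sigma$, all unit vectors $v$ and all unit covectors $\xi$ at $x$. By continuity and compactness of the unit spheres, the same holds for all $x$ in a compact neighbourhood $V$ of $\sigma$ that contains no other zero. Now
\[
X(X_t(x))=DX_t(x)\,X(x)\quad\text{and}\quad Df(X_t(x))=Df(x)\circ DX_t(x)^{-1}\quad\text{on }M_X,
\]
the second identity because $f$ is invariant. Hence both $h=\|X\|$ and $h=\|Df\|$ satisfy
\begin{equation}\label{eq.max}
2h(x)\leq\max\{h(X_T(x)),\,h(X_{-T}(x))\}\quad\text{for all }x\in V\setminus\{\sigma\}.
\end{equation}

We first show that $Df$ is bounded near $\sigma$. The set
\[
S:=\big(X_T(V)\cup X_{-T}(V)\big)\setminus\inte V
\]
is compact and contains no zero of $X$, so $\|Df\|$ is bounded on $S$ by some $K\geq 0$. Take $x\in V\setminus\{\sigma\}$ with $f(x)\neq c$, and put $x_j:=X_{jT}(x)$.

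Suppose that $x_j\in V$ for all $j\geq0$. By \eqref{eq.max}, the finite number $m:=\limsup_{j\to+\infty}\|X(x_j)\|$ satisfies $2m\leq m$, so $m=0$. Then $x_j\to\sigma$, and $f(x)=f(x_j)\to c$, contrary to the choice of $x$. The same argument applies to $j\leq0$.

Hence there are $k<0<l$ with $x_k,x_l\in S$ and $x_j\in V$ for $k<j<l$. By \eqref{eq.max}, the maximum of $\|Df(x_j)\|$ over $k\leq j\leq l$ is attained at $j=k$ or $j=l$. Thus $\|Df(x)\|\leq K$. Any other point of $\inte V\setminus\{\sigma\}$ either is a limit of points where $f\neq c$, or has a neighbourhood on which $f\equiv c$. So $\|Df\|\leq K$ on all of $\inte V\setminus\{\sigma\}$.

It follows that $\ell:=\limsup_{x\to\sigma}\|Df(x)\|$ is finite. Since $X_{\pm T}(x)\to\sigma$ as $x\to\sigma$, inequality \eqref{eq.max} gives $2\ell\leq\ell$. Therefore $\ell=0$.
\end{proof}

\subsection{The generic case}

\begin{proof}[Proof of Proposition \ref{prop.extension}]
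The zeros of $X$ are isolated. At each zero $\sigma$ set $f(\sigma):=c$, the limit given by Lemma \ref{lem.C0}. In a chart centred at $\sigma$, the mean value theorem along rays and Lemma \ref{lem.C1} give $f(x)-c=o(|x|)$. So $f$ is differentiable at $\sigma$ with $Df(\sigma)=0$, and $Df$ is continuous there by the same lemma. The identities $Y=fX$ and $X\cdot f=0$ hold on $M_X$. They also hold at the zeros, where $X$ and $Y$ both vanish.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm.A} and \ref{thm.B}]
Theorem \ref{thm.A} is immediate from Proposition \ref{prop.extension}. By Theorem \ref{thm.collinear} and (F3), its hypotheses hold on a residual subset of $\vf^1(M)$. Conversely, if $f$ is a first integral of $X$, then $fX$ is $C^1$ and $[X,fX]=(X\cdot f)X=0$. This proves Theorem \ref{thm.B}.
\end{proof}

\section{Invariant functions and trivial centralizers}\label{sec.trivial}

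\subsection{Countably many chain recurrent classes}

For completeness we recall how the second assertion of \cite[Theorem 5.1]{LOS} follows from Theorem \ref{thm.B}. The deduction is the one in \cite{LOS}. It relies on a theorem of Crovisier, used nowhere else in this paper: \emph{for $X$ in a residual subset of $\vf^1(M)$, every chain recurrent class is a Hausdorff limit of periodic orbits}, zeros being counted as periodic orbits. This is \cite[Theorem 4]{Crovisier} for diffeomorphisms; the passage to flows is described in \cite[Appendix B]{LOS}.

\begin{corollary}\label{cor.countable}
Let $M$ be connected. There is a residual subset of $\vf^1(M)$ in which every vector field with at most countably many chain recurrent classes has trivial $C^1$-centralizer.
\end{corollary}

\begin{proof}
Let $X$ be such a field, satisfying the conclusions of Theorem \ref{thm.B} and of Crovisier's theorem. A first integral $f$ is constant on each periodic orbit, hence on each chain recurrent class. Every value of $f$ is taken on an $\omega$-limit set, hence on some class. So $f(M)$ is countable and connected, and $f$ is constant.
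\end{proof}

\subsection{Higher regularity}

\begin{proof}[Proof of Theorem \ref{thm.C}]
\emph{Quasi-triviality.} By Proposition \ref{prop.extension} and (F3), it is enough to prove generic collinearity. We repeat Section \ref{sec.collinear} with $\vf^r$, $\cent^r$ and $\|\cdot\|_{C^r}$ in place of $\vf^1$, $\cent^1$ and $\|\cdot\|_{C^1}$. Only the proof that $y_n(0,0)\to0$ changes.

Put $\varphi(s):=\cos(s-r\pi/2)$, so that $\varphi^{(r)}=\cos$, and replace \eqref{eq.Z} by
\[
Z^n:=\frac{\eps}{n^r}\,\chi\sum_{i=1}^{d-1}\varphi(nu_i)\,\partial_{u_i}.
\]
Then $\|Z^n\|_{C^r}\leq C\eps$ and $\|Z^n\|_{C^{r-1}}=O(1/n)$. Fix $\eps$ and choose $X^n$, $Y^n$ as before. The $y_n$ are now bounded in $C^r(Q)$. By \eqref{eq.bracket},
\[
\partial_ty_n=\eps\,n^{1-r}\varphi'(nu_i)\,y_n+O(1/n)\quad\text{in the norm of }C^{r-1}(Q).
\]
Apply $\partial_{u_i}^{r-1}$ and set $w_n:=\partial_{u_i}^{r-1}y_n$. In Leibniz's formula, every term in which a derivative falls on $y_n$ is $O(1/n)$. Thus
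\[
\partial_tw_n=\eps\cos(nu_i)\,y_n+O(1/n)\quad\text{on }Q.
\]
Integrate over $t\in[0,\tau]$ on the lines $u=0$ and $u=v_n$, and subtract. Since $w_n$ and $y_n$ are uniformly Lipschitz, we obtain
\[
2\eps\int_0^\tau y_n(t,0)\,dt=O(1/n)\quad\text{uniformly in }\tau\in[0,a].
\]
Hence $\tau\,y_n(0,0)=O(1/n+\tau^2)$. Taking $\tau=n^{-1/2}$ for large $n$ gives $y_n(0,0)\to0$, as required.

\smallskip
\emph{Triviality.} Let $M$ be connected and $r\geq d$. We use a variant of an argument that \cite{LOS} attributes to Ma\~n\'e and applies in the proof of Theorem H there; see also \cite{Hurley}.

Fix a countable family of closed balls $B$ that contains a neighbourhood basis of each point. Let $\mathcal O_B$ be the set of $X\in\vf^r(M)$ for which some $g\in C^1(M,\R)$ satisfies $X\cdot g>0$ on the compact set $g^{-1}(g(B))$. This set is open, so its boundary $\partial\mathcal O_B$ is nowhere dense. If $X\in\mathcal O_B$, then no point $x\in B$ is recurrent. Indeed, $X\cdot g>0$ on $g^{-1}([g(x),g(x)+\eta])$ for some $\eta>0$, so the forward orbit of $x$ enters $\{g\geq g(x)+\eta\}$ and stays there.

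A generic $X\in\vf^r(M)$ has finitely many zeros, has quasi-trivial $C^r$-centralizer, and lies in none of the sets $\partial\mathcal O_B$. Take such an $X$, let $Y=fX\in\cent^r(X)$, and suppose that the first integral $f$ is not constant. By \eqref{eq.f}, $f$ is $C^r$ on $M_X$. As $r\geq d$, Sard's theorem provides $b\in f(M)\setminus f(\zero(X))$ such that $Df$ does not vanish on $\Sigma:=f^{-1}(b)$. The set $\Sigma$ is non-empty, compact and invariant, so it contains a recurrent point $x$.

Choose a smooth vector field $W$ so close to $\nabla f$ that $W\cdot f>0$ on $\Sigma$. If $B\ni x$ is small enough, then $W\cdot f>0$ on $f^{-1}(f(B))$. Since $X\cdot f\equiv0$, this shows that $X+sW\in\mathcal O_B$ for all $s>0$. Letting $s\to0$ and using $X\notin\partial\mathcal O_B$, we get $X\in\mathcal O_B$. This contradicts the recurrence of $x$. Hence $f$ is constant.
\end{proof}

\end{document}
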